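\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\DAH}{\Delta_{\A,\HH}}
\DeclareMathOperator{\sgn}{sgn}

\title{Shelling link complexes by sorting sign vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hultman proved that the faces of a simplicial arrangement that lie on a given
set of its hyperplanes form a shellable complex. In particular, coloring
complexes of graphs are shellable. We give a direct proof: after a change of
signs, the lexicographic order on sign vectors is a shelling. The verification
consists of expanding one vector in a basis. It uses no induction, no poset of
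regions and no earlier shellability theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a finite set of linear hyperplanes in $\R^n$ with intersection
$\{0\}$. It cuts the unit sphere into a cell complex $\Delta_\HH$, and $\HH$ is
called \emph{simplicial} if $\Delta_\HH$ is a simplicial complex. If $\A$ is a
set of intersections of hyperplanes of $\HH$, the \emph{link complex} $\DAH$
consists of the faces of $\Delta_\HH$ that lie in some member of $\A$.

We identify a face with its set of vertices. A total order $<$ on the facets of
a pure simplicial complex is a \emph{shelling} if
\begin{equation}\tag{S}\label{S}
\text{whenever $G<F$, there are $v\in F\setminus G$ and a facet $F'<F$ with
$F\setminus\{v\}\subseteq F'$.}
\end{equation}
This says that each facet after the first meets the union of the earlier ones
in a pure complex of codimension one. Our subject is the following theorem.

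\begin{theorem}[{Hultman \cite[Theorem 4.2]{Hu}}]\label{main}
If $\HH$ is simplicial and $\A\subseteq\HH$, then $\DAH$ is shellable.
\end{theorem}

\subsection*{Previous work}
When $\HH$ is the braid arrangement and $\A$ is the arrangement of a graph,
$\DAH$ is the coloring complex of Steingr\'{\i}msson \cite{St}, who asked
whether it is shellable. Jonsson \cite{Jo} proved the weaker property of
constructibility, and Theorem~\ref{main} answered the question.

Hultman's proof is a reduction to another shellability theorem: every linear
extension of Edelman's poset of regions \cite{Ed} shells the sphere of an
arrangement \cite[Theorem 4.3.3]{OM}. He adds the hyperplanes of $\A$
inductively and splits the new facets into classes. He shows that each class is
an order filter in a suitable poset of regions of a restricted arrangement, so
that it is the final segment of a shelling of a sphere. He then transfers that
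segment to the complex already built.

Hersh and Swartz \cite{HS} obtained a convex ear decomposition of $\DAH$ from
line shellings of polytopes. They remark that their argument also shells the
coloring complex of a connected graph, and refer to \cite{Hu} for general
graphs. Later papers \cite{BDK,BC} quote Hultman's theorem, and his is the only
proof of the full statement that I know.

\subsection*{What is new}
Section~\ref{proof} proves Theorem~\ref{main} in full from the definitions. We
put one lexicographic order on all the facets and check \eqref{S} by looking at
the first position where two sign vectors differ. This one check replaces both
Hultman's reduction and the theorem on the poset of regions to which he reduces.
We do not even assume that $\Delta_\HH$, or the boundary of a polytope, is
shellable. The proof also identifies the new faces at each step
(Corollary~\ref{restriction}).

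Some ingredients are borrowed. Grouping facets by their ``heads'' below gives
Hultman's classes, and our base facets play the role of the top elements of his
posets. Lexicographic shellings are a classical tool \cite{Bj}. Reading off the
signs of the coordinates of a generic vector is the usual way to decompose a
triangulated cone into half-open cones \cite{KV}.

The other results of \cite{Hu} are Hilbert series formulas in types $A$ and
$B$. For completeness, Section~\ref{hilbert} derives them by a direct count. It
is independent of Section~\ref{proof}, and I claim no novelty for its method.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Sign vectors}
Number the hyperplanes $H_1,\dots,H_N$ of $\HH$ so that $\A=\{H_1,\dots,H_t\}$,
and choose linear forms $\alpha_k$ with kernel $H_k$. For a face $F$, let
$F_k\in\{0,-,+\}$ be the sign of $\alpha_k$ at the sum of the vertices of $F$.
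By the definition of $\Delta_\HH$, a face is determined by its \emph{sign
vector} $(F_1,\dots,F_N)$, and no face has vertices strictly on both sides of a
hyperplane. Thus
\begin{equation}\label{sub}
E\subseteq F\ \text{ and }\ E_k\ne0\quad\Longrightarrow\quad F_k=E_k .
\end{equation}

Each $H_i$ is cut by the other hyperplanes into simplicial chambers, and for
$i\le t$ these chambers give the facets of $\DAH$. So $\DAH$ is pure, a facet
in $H_i$ is a basis of $H_i$, and its sign vector has exactly one zero, in
position $i$.

\subsection*{The order}
The \emph{head} of a facet is its sign vector up to and including the zero. For
each head that occurs, choose any one facet $B$ with that head, and call it the
\emph{base} of all facets with that head. Compare two facets at the first
position $k$ where their sign vectors differ:
\begin{enumerate}
\item[(a)] If there is no zero before position $k$, use the order $0<-<+$.
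\item[(b)] Otherwise the two facets have the same head, hence the same base
$B$, and they have opposite signs in position $k$. The one that agrees with $B$
there comes later.
\end{enumerate}
This is a total order. It is the lexicographic order, with $0<-<+$, on the
words obtained from the sign vectors by multiplying each entry after the zero
by the corresponding entry of the base.

\subsection*{Verification of \eqref{S}}
Let $G<F$, and let $k$ be the first position where they differ. Let $H_i$ be
the hyperplane containing $F$, and let $B$ be the base of $F$. Then
\[
F_k=B_k\ne 0 .
\]
In case (b) this is the rule itself. In case (a), $F_k\neq0$ because $0$ is the
least sign, so $k<i$, and $F$ and $B$ have the same head.

\smallskip
\emph{Step 1: the vertex $v$.} The sum $p$ of the vertices of $B$ lies in
$H_i$, so we can expand it in the basis $F$:
\begin{equation}\label{expand}
p=\sum_{v\in F}c_v\,v .
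\end{equation}
The number $\alpha_k(p)=\sum c_v\alpha_k(v)$ has sign $B_k=F_k$, and each
$\alpha_k(v)$ has sign $0$ or $F_k$. Hence some $v\in F$ has $c_v>0$ and
$\sgn\alpha_k(v)=F_k$. Since $G_k\ne F_k$, \eqref{sub} gives $v\notin G$.

\smallskip
\emph{Step 2: the facet $F'$.} The face $E=F\setminus\{v\}$ spans a wall of the
chamber $F$ of $H_i$, so it lies in some $H_j$ with $j\ne i$. Take the least
such $j$. By \eqref{expand} we have $\alpha_j(p)=c_v\alpha_j(v)$, and $c_v>0$,
so $B_j=F_j$.
\begin{itemize}
\item If $j<i$, then $H_j\in\A$. Let $F'$ be any facet in $H_j$ that contains
$E$. Then $F'_j=0\neq F_j$.
\item If $j>i$, let $F'$ be the facet in $H_i$ adjacent to $F$ across $E$. Then
$F'_j=-F_j=-B_j$.
\end{itemize}
For $l<j$, either $l=i$ and $F'_l=0=F_l$, or $E_l\ne0$ and $F'_l=E_l=F_l$ by
\eqref{sub}. So $F'$ and $F$ first differ in position $j$. Therefore $F'<F$, by
(a) if $j<i$ and by (b) if $j>i$. This proves \eqref{S} and
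Theorem~\ref{main}. \qed

\section{The new faces, and an example}

For a facet $F$, let $R(F)=\{v\in F: c_v>0\}$, with $c_v$ as in \eqref{expand}.

\begin{corollary}\label{restriction}
A face of $F$ lies in no earlier facet if and only if it contains $R(F)$.
\end{corollary}

\begin{proof}
By Step 1, every earlier facet misses a vertex of $R(F)$. Step 2 uses only
$c_v>0$, so $F\setminus\{v\}$ lies in an earlier facet for every $v\in R(F)$.
\end{proof}

\begin{example}
The change of signs cannot be omitted. In the braid arrangement on four
coordinates, let $t=1$ and let $\alpha_1,\dots,\alpha_4$ be $x_1-x_2$,
$x_1-x_3$, $x_3-x_4$, $x_4-x_1$. Then $\DAH$ is a hexagon. In cyclic order, its
edges $e_1,\dots,e_6$ have the following signs in positions $2,3,4$:
\[
{-}{+}{-},\qquad {-}{+}{+},\qquad {-}{-}{+},\qquad
{+}{-}{+},\qquad {+}{-}{-},\qquad {+}{+}{-}.
\]
The plain lexicographic order starts with the disjoint edges $e_3,e_1$, so it
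is not a shelling. With base $e_4$, our order is $e_1,e_2,e_3,e_6,e_5,e_4$.
\end{example}

\section{The Hilbert series in types $A$ and $B$}\label{hilbert}

In type $A$, let $\HH$ consist of the hyperplanes $x_a=x_b$ in
$V=\{x\in\R^n:\sum x_a=0\}$. In type $B$, let $\HH$ consist of the hyperplanes
$x_a=\pm x_b$ and $x_a=0$ in $V=\R^n$. Now let $\A$ be a nonempty antichain of
proper subspaces of $V$, each an intersection of hyperplanes of $\HH$, and let
$d$ be their largest dimension. Let $L$ be the lattice of intersections of
members of $\A$, ordered by reverse inclusion, with least element $V$ and
M\"obius function $\mu$. Put
\[
\chi(q)=\sum_{Y\in L}\mu(V,Y)\,q^{\dim Y},\qquad T(q)=q^{\dim V}-\chi(q).
\]
Write the Hilbert series of the Stanley--Reisner ring $\Bbbk[\DAH]$ as
$\bar h(x)/(1-x)^d$.

\begin{theorem}[{Hultman \cite[Theorems 5.5 and 5.6]{Hu}}]
In types $A$ and $B$, respectively,
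\[
\frac{x\,\bar h(x)}{(1-x)^{d+2}}=\sum_{m\ge0}m\,T(m)\,x^m,
\qquad\qquad
\frac{\bar h(x)}{(1-x)^{d+1}}=\sum_{m\ge0}T(2m+1)\,x^m .
\]
\end{theorem}

Hultman uses deletion--restriction and Eulerian polynomials. We instead combine
Steingr\'{\i}msson's correspondence between monomials and colorings \cite{St},
allowing signs, with the lattice point count of Blass and Sagan \cite{BS}. For
hypergraphs this approach appears in \cite{BDK}.

\begin{proof}
In type $B$, put $Q_m=\{-m,\dots,m\}^n$ and $q=2m+1$. In type $A$, put
$Q_m=\{0,\dots,m\}^n$ and $q=m+1$, and replace each subspace $Y$ by
$Y+\R\mathbf1$, where $\mathbf 1=(1,\dots,1)$.

Order $Q_1$ by $u\preceq v$ if $u_a\in\{0,v_a\}$ for all $a$. In the usual
description of these Coxeter complexes, the faces of $\Delta_\HH$ are the chains
in $Q_1\setminus\{\mathbf0,\mathbf1\}$ in type $A$ (projected along $\mathbf1$
and rescaled), and the chains in $Q_1\setminus\{\mathbf 0\}$ in type $B$
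(rescaled). Let $\Gamma$ be the complex of chains in $Q_1$ that lie in a member
of $\A$. It is the double cone over $\DAH$ in type $A$, and the cone in type
$B$. The nonzero monomials of degree $m$ in $\Bbbk[\Gamma]$ correspond to the
multichains $v^1\succeq\dots\succeq v^m$ in $Q_1$ that lie in a member of $\A$.

Summation is a bijection from all multichains $v^1\succeq\dots\succeq v^m$ in
$Q_1$ to the points $z\in Q_m$. Its inverse is given by $v^r_a=\sgn z_a$ if
$|z_a|\ge r$, and $v^r_a=0$ otherwise. In particular, $z$ satisfies an equation
$x_a=x_b$, $x_a=-x_b$ or $x_a=0$ if and only if every $v^r$ does. Hence
\[
\dim\Bbbk[\Gamma]_m=\bigl|Q_m\cap\textstyle\bigcup\A\bigr| .
\]

On each $Y\in L$, some $\dim Y$ coordinates are free, and every other
coordinate equals a free one or, in type $B$, possibly its negative or $0$. So
$|Q_m\cap Y|=q^{\dim Y}$. By M\"obius inversion,
\[
\bigl|Q_m\setminus{\textstyle\bigcup\A}\bigr|
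=\sum_{Y\in L}\mu(V,Y)\,|Q_m\cap Y| .
\]
This is $q\chi(q)$ in type $A$, where we raised all dimensions by one, and
$\chi(q)$ in type $B$. Subtracting from $|Q_m|=q^n$ shows that
$\dim\Bbbk[\Gamma]_m$ is $(m+1)T(m+1)$ in type $A$ and $T(2m+1)$ in type $B$.
Each cone point divides the Hilbert series by $1-x$, and the two formulas
follow.
\end{proof}

The numbers of points of $Q_m$ on and off $\bigcup\A$ are the Hilbert functions
of the ring and of the ideal in \cite[Corollaries 5.7 and 5.8]{Hu}, so the same
count proves those statements.

\end{document}
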